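\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{theorem}

\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}
\def\calR{\mathcal{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\gotho{\mathfrak{o}}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

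\title{Local freeness of Frobenius modules in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A family of Frobenius modules over the Robba ring is a vector bundle on the
product of a base space with a half-open annulus, identified with its
pullback under Frobenius. Kedlaya, Pottharst, and Xiao showed that over an
affinoid base, its sections form a finite projective module. We prove that
this module is free locally on the base. In particular, the definitions of a
family of $(\phi,\Gamma)$-modules by projective modules and by locally free
modules agree. The result holds in every rank, with no condition on slopes,
over any commutative nonarchimedean Banach algebra; it is false without the
Frobenius structure. We prove the same for the Frobenius modules attached to
vector bundles on relative Fargues--Fontaine curves and, locally for the
\'etale topology, for torsors under split reductive groups.
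\end{abstract}

\section*{Introduction}

The purpose of this paper is to prove that a family of Frobenius modules over
the Robba ring admits a basis locally on its parameter space
(Theorem~\ref{T:free}). One argument handles both of the kinds of family that
occur in $p$-adic Hodge theory: arithmetic families, in which Frobenius fixes
the coefficients, and families over a perfectoid base, in which Frobenius
raises the coefficients to a power. The argument also applies to structure
groups other than $\GL_n$ (Theorems~\ref{T:torsor} and~\ref{T:etale}).

\subsection{Context}

Berger and Colmez \cite{bc} attached a family of $(\phi,\Gamma)$-modules to a
family of $p$-adic Galois representations. Families which need not come from
Galois representations have since become basic to the study of eigenvarieties
\cite{chenevier,kpx} and to the categorical $p$-adic Langlands program
\cite{egh}. For an affinoid algebra $A$, with relative Robba ring $\calR_A$,
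the object underlying such a family has been taken to be any of the following:
\begin{enumerate}
\item[(i)] a vector bundle on the product of $\Max A$ with a half-open annulus,
as by Kedlaya--Liu \cite{kl-families};
\item[(ii)] a finite projective $\calR_A$-module, as by
Kedlaya--Pottharst--Xiao \cite{kpx};
\item[(iii)] a module which is finite free, at least locally on $\Max A$, as by
Chenevier \cite{chenevier} and Hellmann \cite{hellmann}.
\end{enumerate}
In the presence of a Frobenius structure, (i) and (ii) are equivalent
\cite[Proposition~2.2.7]{kpx}; this answered a question of Bella\"\i che
\cite{bellaiche}. Whether they are also equivalent to (iii) has, to our
knowledge, remained open. The question is whether every family can be
described locally by matrices.

There are two difficulties. First, a theorem of L\"utkebohmert
\cite{lutkebohmert} trivializes a vector bundle over any \emph{closed}
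subannulus after passing to a covering of $\Max A$, but the covering depends
on the subannulus, and infinitely many subannuli are needed. Second, a bundle
which is free over every closed subannulus need not be free. By the work of
Lazard \cite{lazard}, this happens already in rank one over a field which is
not spherically complete. Such fields occur as completed residue fields on
the Berkovich unit disc over $\QQ_p$.

The positive results known to us restrict the base, the rank, or the slopes.
Over a spherically complete field, one has Lazard's theorem, and the results
of Gruson \cite{gruson} and Bartenwerfer \cite{bartenwerfer} on polydiscs;
for Lubin--Tate $(\phi,\Gamma)$-modules over other coefficient fields, see
\cite{bsx}. Families of $(\phi,\Gamma)$-modules of rank one are locally free
because they are classified by characters \cite[Theorem~6.2.14]{kpx}. Near a
point at which a family is \'etale, one can construct a basis by successive
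approximation \cite{kl-families,hellmann}. The situation is similar over a
perfectoid base: vector bundles on the relative Fargues--Fontaine curve
correspond to finite projective Frobenius modules, and these are known to be
free near the points where they are pure \cite[\S\S 6--7]{kl-foundations}.

\subsection{About the results}

Let $A$ be a commutative Banach algebra over a nonarchimedean field, and let
$\phi$ be an $A$-linear endomorphism of $\calR_A$ which sends the series
variable $t$ to a series close to $t^q$, for some integer $q>1$. Let $M$ be a
finite projective $\calR_A$-module of rank $n$ with $\phi^*M\cong M$. We show
that the Berkovich spectrum of $A$ has a finite covering by rational
localizations $A_j$ such that each $M\otimes\calR_{A_j}$ is free. The algebra
$A$ need not be reduced or noetherian, and no action of $\Gamma$ is required.
The Frobenius structure cannot be omitted, even for a module of rank one over
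an affinoid curve (Example~\ref{exa:cusp}).

The idea is to do all of the localizing on a single closed annulus, a
fundamental domain for $\phi$. After trivializing $M$ there, we can recover it
from one gluing matrix on a boundary circle. Near any point of the base, this
matrix is a product of elementary matrices and a diagonal matrix, and we treat
the two kinds of factor differently. The diagonal factor can be changed into
one that extends to the whole half-open annulus, because Frobenius contracts
the functions that extend inward from the circle. The elementary factor need
not be small, and its Frobenius translates need not converge. However, they
all remain elementary over the \emph{same} neighborhood in the base. They can
therefore be approximated by globally defined matrices, and this suffices to
construct a basis.

Several ingredients are borrowed. The iteration used for the diagonal factor
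is a multiplicative form of a calculation of Kedlaya
\cite[Proposition~1.2.6]{kedlaya-relative}; matrix versions of it are behind
the results near pure points cited above (see
\cite[Lemma~6.1.1]{kedlaya-revisited} and \cite[\S 7.1]{kl-foundations}).
The treatment of the elementary factor follows the classical pattern of
Cartan's lemma followed by Runge approximation. The factorization over a field
rests on Steinberg's form of the Iwasawa decomposition \cite[\S 8]{steinberg}.

\subsection{Structure of the paper}

Section~\ref{sec:statement} sets up the two kinds of relative Robba ring,
states the theorems, and derives their consequences.
Section~\ref{sec:annulus} contains everything that requires localizing on the
base; Frobenius plays almost no role there. Section~\ref{sec:boundary} uses
Frobenius to pass from a fundamental annulus to the half-open annulus, with
the base held fixed. Each of the last two sections opens with an overview,
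which states the propositions needed and defers their proofs.

\section{Statement of the freeness theorem}
\label{sec:statement}

\subsection{Relative Robba rings}

\begin{hypo}\label{H:cases}
Let $K$ be a field complete for a nontrivial nonarchimedean absolute value.
Let $A$ be a commutative Banach $K$-algebra; norms on rings are always
ultrametric and submultiplicative, with $|1|\le 1$. We work in one of two
cases. In each we define a field $k$, a $k$-algebra $\Lambda_A$, and
\emph{monomials} of index $i\in\ZZ$ with coefficient $a\in A$.
\begin{enumerate}
\item[(A)] \emph{The arithmetic case.} Put $k=K$ and $\Lambda_A=A[t,t^{-1}]$.
The monomials are the elements $at^i$. For $s>0$, put $|at^i|_s=|a|e^{-is}$.
\item[(P)] \emph{The perfectoid case.} Assume that $K$ and $A$ are perfect of
characteristic $p$, and that the norm on $A$ is power-multiplicative. Put
$k=\QQ_p$, and let $\Lambda_A\subset W(A)[1/p]$ be the ring of sums
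$\sum_{i\gg-\infty}p^i[a_i]$ with $\sup_i|a_i|<\infty$. The monomials are the
elements $p^i[a]$. For $s>0$, put $|p^i[a]|_s=p^{-i}|a|^s$.
\end{enumerate}
\end{hypo}

\begin{defn}
Each $f\in\Lambda_A$ is uniquely a sum of monomials of distinct indices; let
$|f|_s$ be the largest of their norms. This is a norm on the $k$-algebra
$\Lambda_A$, and it is multiplicative when $A$ is a valued field (for case
(P), see \cite[\S\S 4.1, 5.1]{kl-foundations}). For $f\ne0$, the function
$s\mapsto\log|f|_s$ is convex, being a supremum of affine functions.

For an interval $I=[s,r]$ with $0<s\le r$, let $\calR_A^I$ be the completion of
$\Lambda_A$ under
\[
|f|_I=\max\{|f|_s,|f|_r\}=\sup_{a\in I}|f|_a.
\]
We refer to the interval $[s,s]$ as \emph{the circle $s$}. For $J\subseteq I$,
there is a restriction map $\calR_A^I\to\calR_A^J$ with dense image, which we
suppress from the notation. Put
\[
\calR_A^r=\varprojlim_{s\to0}\calR_A^{[s,r]},\qquad
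\calR_A=\varinjlim_{r\to0}\calR_A^r.
\]
In case (A), $\calR_A^r$ consists of the Laurent series over $A$ convergent for
$e^{-r}\le|t|<1$. In case (P), $\calR_A$ is the ring denoted
$\tilde{\calR}_A$ in \cite{kl-foundations}.
\end{defn}

\begin{defn}\label{D:frobenius}
Fix an integer $q>1$ and a real number $r_*>0$. In case (A), fix a unit $u$ of
$\calR_A^{r_*}$ such that
\begin{equation}\label{eq:u}
|u|_s\le e^{-qs},\qquad |u^{-1}|_s\le e^{qs}\qquad(0<s\le r_*),
\end{equation}
and let $\phi$ be the $A$-linear substitution $t\mapsto u$. In case (P), assume
that $q$ is a power of $p$, and put $\phi(\sum p^i[a_i])=\sum p^i[a_i^q]$.
In both cases
\begin{equation}\label{eq:phi}
|\phi(f)|_{s/q}\le|f|_s\qquad(0<s\le r_*),
\end{equation}
so we obtain maps $\phi:\calR_A^I\to\calR_A^{I/q}$ for $I\subset(0,r_*]$, and
an endomorphism $\phi$ of $\calR_A$.
\end{defn}

\begin{remark}\label{R:lift}
Condition \eqref{eq:u} holds if $|ut^{-q}-1|_s<1$ for $0<s\le r_*$. In
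particular, it holds for small $r_*$ if $K$ is discretely valued and
$u\in\calR_K$ has integral coefficients and reduces to $t^q$
\cite[Remark~1.2.5]{kedlaya-relative}. This includes the cyclotomic and
Lubin--Tate Frobenius lifts.
\end{remark}

We call a homomorphism \emph{contractive} if it does not increase norms. All
of the above constructions are functorial for contractive homomorphisms
$A\to A'$.

\subsection{Neighborhoods}

\begin{defn}\label{D:nbhd}
Let $\calM(A)$ be the Berkovich spectrum of $A$, a compact Hausdorff space
\cite[\S 1.2]{berkovich}, and let $\calH(x)$ be the completed residue field at
$x\in\calM(A)$. Given $a\in A$ and $\rho\in|K^*|^{\QQ}$, we may form the
rational localization
\[
A\{\rho^{-1}Y\}/\overline{(Y-a)}\quad\text{if }|a(x)|<\rho,
\qquad
A\{\rho Y\}/\overline{(aY-1)}\quad\text{if }|a(x)|>\rho,
\]
where $A\{\rho^{-1}Y\}$ is the completion of $A[Y]$ for the Gauss norm with
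$|Y|=\rho$. In case (A), we give the localization its quotient norm. In case
(P), it is again perfect and uniform \cite[\S 3.1]{kl-foundations}, and we give
it its spectral norm.

A \emph{neighborhood} of $x$ is an algebra $A'$ obtained from $A$ by finitely
many such steps. It comes with contractive maps $A\to A'\to\calH(x)$. A finite
collection of neighborhoods, of various points, is a \emph{covering} if every
point of $\calM(A)$ satisfies the strict inequalities defining one of them.
\end{defn}

\begin{remark}\label{R:cover}
If we choose a neighborhood of each point, then by compactness finitely many
of these form a covering. For $A$ affinoid, a covering gives an admissible
covering of $\Max A$ by affinoid subdomains. In case (P), it gives a covering
of $\Spa(A,A^+)$ by rational subsets, for any choice of $A^+$.
\end{remark}

\subsection{$\phi$-modules and $\phi$-torsors}

\begin{defn}
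A \emph{$\phi$-module of rank $n$} over $\calR_A$ is a finite projective
$\calR_A$-module $M$ of constant rank $n$, with an isomorphism
$\phi^*M\cong M$.

For $0<r\le r_*$, a \emph{$\phi$-bundle of rank $n$ on $(0,r]$} over $A$ is a
collection of finite projective $\calR_A^I$-modules $M^I$ of rank $n$, one for
each closed interval $I\subset(0,r]$, with compatible isomorphisms
\[
M^I\otimes\calR_A^J\cong M^J\quad(J\subseteq I),\qquad
\phi^*M^I\cong M^{I/q}.
\]
It is \emph{free} if the $M^I$ admit bases compatible with restriction. No
compatibility of these bases with $\phi$ is required.
\end{defn}

\begin{remark}\label{R:module bundle}
A $\phi$-module descends, for $r$ small, to a finite projective
$\calR_A^r$-module $M^r$ with Frobenius structure defined over $\calR_A^{r/q}$.
It thus defines a $\phi$-bundle. We have $M^r=\varprojlim M^I$ because $M^r$
is a summand of a finite free module. Hence if the $\phi$-bundle is free, so is
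the $\phi$-module.
\end{remark}

\begin{notation}
Let $G$ be a split connected reductive group over $k$; we use its Chevalley
model over $\ZZ$. Fix a split maximal torus $T$, a Borel subgroup $B\supseteq T$,
and parametrizations $x_\alpha$ of the root subgroups. For a $k$-algebra $C$,
let $E(C)\subseteq G(C)$ be the subgroup generated by the $x_\alpha(c)$ for all
roots $\alpha$ and all $c\in C$. It is functorial in $C$ and normalized by
$T(C)$. For $G=\GL_n$, it is the group generated by the elementary matrices.
\end{notation}

\begin{defn}
A \emph{$\phi$-torsor} $P$ under $G$ on $(0,r]$ is defined like a $\phi$-bundle,
with right $G$-torsors $P^I$ over $\Spec\calR_A^I$ (for the \'etale topology) in
place of projective modules. For a contractive map $A\to A'$, write
$P_{A'}(I)$ for the set of $\calR_{A'}^I$-points of $P^I$. There are maps
$\phi:P_{A'}(I)\to P_{A'}(I/q)$, compatible with restriction, such that
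$\phi(eg)=\phi(e)\phi(g)$ for $g\in G(\calR_{A'}^I)$. We say that $P$ is
\emph{trivial over $A'$} if $\varprojlim_I P_{A'}(I)$ is nonempty.

Passing to the torsor of bases identifies $\phi$-bundles of rank $n$ with
$\phi$-torsors under $\GL_n$, and free bundles with trivial torsors.
\end{defn}

\subsection{The freeness theorem}

\begin{theorem}[Freeness theorem]\label{T:free}
In either case of Hypothesis~\ref{H:cases}, let $M$ be a $\phi$-module or a
$\phi$-bundle of rank $n$ over $A$. Then there is a covering $A_1,\dots,A_m$
such that the base change of $M$ to each $A_j$ is free.
\end{theorem}

We will deduce this from the following criterion, whose proof occupies
Sections~\ref{sec:annulus} and~\ref{sec:boundary} and is assembled in
Subsection~\ref{subsec:overview3}.

\begin{theorem}\label{T:torsor}
Let $P$ be a $\phi$-torsor under $G$ on $(0,r]$ over $A$, and let
$x\in\calM(A)$. Then $P$ is trivial over some neighborhood of $x$ if and only
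if $P_{\calH(x)}([r/q,r])$ is nonempty.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:free}]
By Remark~\ref{R:module bundle}, we need only treat $\phi$-bundles. For every
$x$, the ring $\calR_{\calH(x)}^{[r/q,r]}$ is a principal ideal domain
(Lemma~\ref{L:pid}), so the criterion of Theorem~\ref{T:torsor} is satisfied
for $G=\GL_n$. Now apply Remark~\ref{R:cover}.
\end{proof}

For other groups the criterion can fail, for instance because of the Brauer
group of $\calH(x)$. However, it always holds after a finite extension.

\begin{theorem}\label{T:etale}
Let $P$ be a $\phi$-torsor under $G$ on $(0,r]$ over $A$. In case (A), assume
that $e^{-r}\in|K^*|^{\QQ}$, as can be arranged by decreasing $r$. In case (P),
assume that $q=p$. Then for each $x\in\calM(A)$, there exist a neighborhood
$A_1$ of $x$, a finite \'etale $A_1$-algebra $A_2$, and a point
$y\in\calM(A_2)$ above $x$, such that $P$ is trivial over a neighborhood of $y$.
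\end{theorem}
\begin{proof}
See Subsection~\ref{subsec:geometric}.
\end{proof}

We now translate Theorem~\ref{T:free} into the two settings of the
introduction.

\begin{cor}\label{C:phigamma}
Let $L$ be a finite extension of $\QQ_p$, let $A$ be a $\QQ_p$-affinoid
algebra, and let $D$ be a $(\phi,\Gamma)$-module of rank $n$ over the ring
$\calR_A(\pi_L)$ of \cite[\S 2.2]{kpx}. Then $\Max A$ has a finite covering by
affinoid subdomains $\Max A_j$ such that each $D\otimes\calR_{A_j}(\pi_L)$ is
free.
\end{cor}
\begin{proof}
Let $K$ be the maximal unramified extension of $\QQ_p$ in $L(\mu_{p^\infty})$,
and put $A'=A\otimes_{\QQ_p}K$. Then $\calR_A(\pi_L)=\calR_{A'}$. The Frobenius
fixes $A$, acts on $K$ in the usual way, and sends $t$ to an element of
$\calR_K$ with integral coefficients which reduces to $t^p$. Its
$[K:\QQ_p]$-th power is thus $A'$-linear and is covered by Remark~\ref{R:lift}.
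By Theorem~\ref{T:free}, $D$ is free over a neighborhood of each point of
$\calM(A')$.

The map $\calM(A')\to\calM(A)$ is closed and has finite fibers. Given
$x\in\calM(A)$, choose pairwise disjoint open sets around the points above $x$,
each contained in an affinoid domain over which $D$ is free. If $V$ is a small
enough neighborhood of $x$, its inverse image lies in the union of these open
sets. The inverse image is then a finite disjoint union of affinoid domains,
over each of which $D$ is free of rank $n$. So $D$ is free over $V$, and we
conclude by compactness.
\end{proof}

\begin{cor}\label{C:ff}
Let $S$ be a perfectoid space of characteristic $p$, and let $V$ be a vector
bundle of rank $n$ on the relative Fargues--Fontaine curve of $S$ with
coefficient field $\QQ_p$. Then $S$ is covered by affinoid open subspaces
$\Spa(A,A^+)$ over each of which $V$ corresponds to a $\phi$-module of the form
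$(\calR_A^n,b\phi)$, with $b\in\GL_n(\calR_A)$.
\end{cor}
\begin{proof}
We may assume that $S=\Spa(A,A^+)$. Choosing a pseudouniformizer $\varpi$ puts
us in case (P), with $K=\FF_p((\varpi^{1/p^\infty}))$. Vector bundles on the
relative curve are equivalent to $\phi$-modules over $\calR_A$ for $q=p$
\cite[Theorems~6.3.12 and~8.7.7]{kl-foundations}, so Theorem~\ref{T:free}
applies.
\end{proof}

\begin{remark}
Taking $A$ to be a field in Theorem~\ref{T:free}, we see that $\phi$-bundles
over any complete field, such as $\CC_p$, are free. In general one does have
to localize. For instance, take $K$ algebraically closed in case (A), and let
$N$ be a finite projective $A$-module of constant rank which is not free. Then
the $\phi$-module $N\otimes_A\calR_A$ is not free, as one sees by specializing
$t$.
\end{remark}

\subsection{An example without Frobenius}

The following variant of Schanuel's example shows that finite projective
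modules over relative Robba rings need not be free locally on the base.

\begin{example}\label{exa:cusp}
In case (A), take $K=\QQ_p$. For $j\ge0$, put
\[
\tilde A_j=K\langle y/p^j\rangle,\qquad A_j=K\oplus y^2\tilde A_j.
\]
Then $\Max A_0$ is a cuspidal curve, and every affinoid subdomain containing the
cusp contains $\Max A_j$ for some $j$. For $f\in\calR_K$, put
\[
M_f=(1+fy)\calR_K+y^2\calR_{\tilde A_0}\subset\calR_{\tilde A_0}.
\]
This is a module over $\calR_{A_0}=\calR_K\oplus y^2\calR_{\tilde A_0}$. We have
$M_fM_{-f}\subseteq\calR_{A_0}$, with equality because
\[
(1+f^2y^2)(1+fy)(1-fy)+f^4\cdot y^2\cdot y^2=1.
\]
Hence $M_f$ is invertible, and so is projective of rank one.

Suppose that $M_f\otimes\calR_{A_j}$ is free. A generator maps to a unit of
$\calR_{\tilde A_j}$. After dividing by its value at $y=0$, this unit is
congruent to $1+fy$ modulo $y^2$. Specialize $t$ to any
$\tau\in\overline{\QQ}_p$ with $|\tau|<1$ close enough to $1$. We obtain an
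invertible function $1+f(\tau)y+\cdots$ on the disc $|y|\le|p|^j$, so
$|f(\tau)|<|p|^{-j}$. Thus $f$ is bounded. It follows that for $f=\log(1+t)$,
the module $M_f$ is not free over any affinoid subdomain containing the cusp.
\end{example}

\section{Trivializing over a fundamental annulus}
\label{sec:annulus}

In this section, we study a single closed annulus and a single circle, first
over a field and then near a point of the base.

\subsection{Overview}

\begin{hypo}\label{H:shrink}
Throughout this section, fix a contractive homomorphism $x:A\to F$ to a
complete valued field $F$ over $K$, which is perfect in case (P). We denote base
change along $x$ by a subscript $x$. We are also given a class of
factorizations $A\to A'\to F$ through contractive maps; to \emph{shrink} is to
replace $A$ by such an $A'$, and this may be repeated. We assume that the
following hold at every stage.
\begin{enumerate}
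\item[(N1)] If $a\in A$ and $|a_x|<\rho$, then $|a|<\rho$ after shrinking.
\item[(N2)] If $c\in F$ and $\epsilon>0$, then after shrinking there exists
$a\in A$ with $|a_x-c|<\epsilon$.
\end{enumerate}
Note that upper bounds on norms persist under further shrinking.
\end{hypo}

\begin{example}\label{exa:shrink}
The main example is $F=\calH(x)$, with the neighborhoods of
Definition~\ref{D:nbhd}. The first kind of localization gives (N1). The second
gives (N2), since the fraction field of the image of $A$ is dense in
$\calH(x)$.

For another example, let $A$ be a complete valued field, let $F$ be its
completed algebraic closure, and let $A'$ run over the finite separable
extensions of $A$ in $F$.
\end{example}

We need the following three statements.

\begin{prop}\label{P:section}
Let $I$ be a closed interval. If a $G$-torsor over $\calR_A^I$ has a section
over $\calR_F^I$, then it has a section over $\calR_A^I$ after shrinking.
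\end{prop}

\begin{prop}\label{P:factor}
Let $s>0$ and $g\in G(\calR_A^{[s,s]})$. After shrinking, we can write
$g=\gamma\tau$ with $\gamma\in E(\calR_A^{[s,s]})$ and
$\tau\in T(\calR_A^{[s,s]})$.
\end{prop}

\begin{prop}\label{P:unit}
Let $s>0$, and let $f$ be a unit of $\calR_A^{[s,s]}$. After shrinking, we can
write $f=mv$ with $m$ a unit of $\Lambda_A$ and $|v-1|_s<1$.
\end{prop}

All three are proved in Subsection~\ref{subsec:spread}. For $G=\GL_n$ and $A$
affinoid, Proposition~\ref{P:section} is a case of L\"utkebohmert's theorem
\cite{lutkebohmert}.

\subsection{Calculations over a field}

We start by recalling two known facts.

\begin{lemma}\label{L:pid}
\begin{enumerate}
\item[(a)] For every closed interval $I$, the ring $\calR_F^I$ is a principal
ideal domain (possibly a field).
\item[(b)] For $s>0$, the ring $\calR_F^{[s,s]}$ has a dense subring which is a
localization of a Euclidean domain.
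\end{enumerate}
\end{lemma}
\begin{proof}
For (a), see \cite[Proposition~8.3.2]{kedlaya-book} in case (A), and
\cite[Proposition~2.6.8]{kedlaya-revisited} or
\cite[Th\'eor\`eme~3.5.1]{ff} in case (P). For (b) in case (A), take
$F[t,t^{-1}]$. In case (P), the ring of sums $\sum_{i\ge0}p^i[a_i]$ with
$p^{-i}|a_i|^s\to0$ is Euclidean \cite[Corollary~2.10]{kedlaya-noetherian}, and
inverting $p$ in it gives a dense subring.
\end{proof}

\begin{lemma}\label{L:field unit}
For every unit $f$ of $\calR_F^{[s,s]}$, there is a nonzero monomial $m$ with
$|f/m-1|_s<1$.
\end{lemma}
\begin{proof}
Choose $f',g'\in\Lambda_F$ with $|f'/f-1|_s<1$ and $|f'g'-1|_s<1$. By
continuity, $|f'g'|_a=1$ for all $a$ near $s$. The convex functions
$\log|f'|_a$ and $\log|g'|_a$ thus have sum zero near $s$, so both are affine
there. Nonzero monomials of distinct indices give distinct affine functions of
$a$. Consequently only one monomial $m$ of $f'$ satisfies $|m|_s=|f'|_s$. Then
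$|f'-m|_s<|m|_s$, and the claim follows.
\end{proof}

\begin{lemma}\label{L:sl2}
For $C=\calR_F^{[s,s]}$, the group $\SL_2(C)$ is generated by elementary
matrices.
\end{lemma}
\begin{proof}
Let $E_2$ be the subgroup that they generate. A row vector with a unit entry
lies in $(1,0)E_2$: for instance, if $v$ is a unit, elementary operations carry
$(v,b)$ to $(v,1)$, then to $(1,1)$, then to $(1,0)$.

Given $g\in\SL_2(C)$, choose a row vector $\mathbf w$ over the dense subring of
Lemma~\ref{L:pid}(b), so close to $(1,0)g$ that the first entry of
$\mathbf wg^{-1}$ is a unit. Then $\mathbf w=(1,0)\gamma g$ for some
$\gamma\in E_2$; in particular, the entries of $\mathbf w$ generate the unit
ideal of $C$. By the Euclidean algorithm, elementary operations make one entry
of $\mathbf w$ zero. The other entry is then a unit of $C$, so
$\mathbf w\gamma'=(1,0)$ for some $\gamma'\in E_2$. The matrix
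$\gamma g\gamma'$ has first row $(1,0)$ and determinant $1$, so it is
elementary.
\end{proof}

\begin{lemma}\label{L:field factor}
For $C=\calR_F^{[s,s]}$, we have $G(C)=E(C)T(C)$.
\end{lemma}
\begin{proof}
We argue as in \cite[\S 8]{steinberg}. Put $L=\Frac C$. For a simple root
$\alpha$, let $G_\alpha\supset B$ be the corresponding parabolic subgroup, so
that $G_\alpha/B\cong\PP^1$. Let $Y_\alpha$ be the image of $\SL_2(C)$ under
the homomorphism $\SL_2\to G_\alpha$ attached to $\alpha$. Since $C$ is a
principal ideal domain, $\SL_2(C)$ acts transitively on $\PP^1(L)$; hence
$G_\alpha(L)=Y_\alpha B(L)$. By induction on $l$,
\[
G_{\alpha_1}(L)\cdots G_{\alpha_l}(L)=Y_{\alpha_1}\cdots Y_{\alpha_l}B(L).
\]
The group $G(L)$ is generated by $B(L)$ and the $G_\alpha(L)$, and
$Y_\alpha\subseteq E(C)$ by Lemma~\ref{L:sl2}. Thus $G(L)=E(C)B(L)$. As $B$ is
closed in $G$, we have $G(C)\cap B(L)=B(C)\subseteq E(C)T(C)$, which gives the
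claim.
\end{proof}

\subsection{Spreading out from a fiber}
\label{subsec:spread}

\begin{lemma}\label{L:spread}
Let $I$ be a closed interval.
\begin{enumerate}
\item[(a)] If $f\in\calR_A^I$ and $|f_x|_I<\rho$, then $|f|_I<\rho$ after
shrinking.
\item[(b)] If $g\in\calR_F^I$ and $\epsilon>0$, then after shrinking there
exists $f\in\calR_A^I$ with $|f_x-g|_I<\epsilon$.
\item[(c)] If $f\in\calR_A^I$ and $f_x$ is a unit, then $f$ is a unit after
shrinking. The same holds for $f\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write $f=f'+f''$, where $|f''|_I<\rho$ and $f'$ is a finite sum of
monomials of distinct indices. Then $|f'_x|_I<\rho$, so each monomial of $f'_x$
has norm less than $\rho$. Apply (N1) to the coefficients of $f'$.

For (b), we may assume that $g$ is a nonzero monomial. In case (A), the claim
is immediate from (N2). In case (P), we also need the continuity of the
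Teichm\"uller map. For $y\in F$ with $|y|<1$, we have
$[1+y]-1=\sum_{i\ge0}p^i[z_i]$, where $z_i^{p^i}$ is a polynomial in $y$ over
$\FF_p$ without constant term. Hence
\begin{equation}\label{eq:teich}
|[1+y]-1|_s\le\max_{i\ge0}\,p^{-i}|y|^{s/p^i}.
\end{equation}
The right side is less than $1$, and tends to $0$ with $y$.

For (c), use (b) to find $g$ with $|f_xg_x-1|_I<1$. By (a), we may then assume
that $|fg-1|_I<1$, so that $fg$ is a unit. For $f\in A$, use (N2) and (N1) in
the same way.
\end{proof}

\begin{remark}\label{R:close}
Let $Z$ be an affine $k$-scheme of finite type, with a point $o\in Z(k)$. Fix
generators $y_1,\dots,y_l$ of $k[Z]$ vanishing at $o$. For a Banach $k$-algebra
$C$, we measure the distance from $z\in Z(C)$ to $o$ by $\max_i|y_i(z)|$. By
Lemma~\ref{L:spread}(a), if $z\in Z(\calR_A^I)$ and $z_x$ is at distance less
than $\epsilon$ from $o$, then so is $z$ after shrinking.

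If $\Omega\subseteq Z$ is a Zariski open set containing $o$, then all points
close enough to $o$ lie in $\Omega(C)$, uniformly in $C$. Indeed, choose
$f\in k[Z]$ vanishing outside $\Omega$ with $f(o)=1$; for $z$ close to $o$, we
have $|f(z)-1|<1$, so $f(z)$ is a unit. Moreover, any regular function on
$\Omega$ vanishing at $o$ tends to $0$ as $z\to o$, since it is the quotient of
an element of $k[Z]$ by a power of $f$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{P:section}]
First suppose that $G=\GL_N$, so that we have a projective module $M$ of rank
$N$ with $M_x$ free. Express a basis of $M_x$ and its dual basis in terms of
generators of $M$ and $M^\vee$, and approximate the coefficients using
Lemma~\ref{L:spread}(b). After shrinking, we obtain $m_j\in M$ and
$\lambda_i\in M^\vee$ such that $\det(\lambda_i(m_j))_x$ is a unit. By
Lemma~\ref{L:spread}(c), we may assume that $\det(\lambda_i(m_j))$ is a unit.
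The $m_j$ then define a split injection $(\calR_A^I)^N\to M$, which is an
isomorphism because the ranks agree.

In general, choose a closed embedding $G\subseteq\GL_N$ over $k$. The quotient
$Z=\GL_N/G$ is affine because $G$ is reductive; let $o\in Z(k)$ be the identity
coset. By the previous paragraph, we may assume that the induced
$\GL_N$-torsor is trivial. The given torsor is then the fiber of $\GL_N\to Z$
over some $z\in Z(\calR_A^I)$, and we must lift $z$ to $\GL_N(\calR_A^I)$.

The morphism $\GL_N\to Z$ is smooth. By the implicit function theorem, it has
an analytic section over the affinoid subdomain $\{|y_i|\le\epsilon\}$ of $Z$,
for some $\epsilon\in|k^*|$. Hence over any Banach $k$-algebra, every point of
$Z$ within distance $\epsilon$ of $o$ lifts to $\GL_N$.

By assumption, $z_x=g_0o$ for some $g_0\in\GL_N(\calR_F^I)$. By
Lemma~\ref{L:spread}(b) and (c), after shrinking we can find
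$g\in\GL_N(\calR_A^I)$ with $g_x$ so close to $g_0$ that $(g^{-1}z)_x$ is at
distance less than $\epsilon$ from $o$. After shrinking again, the same holds
for $g^{-1}z$. Then $g^{-1}z$ lifts, and so does $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:factor}]
By Lemma~\ref{L:field factor}, $g_x$ is a product of finitely many root
elements and an element of $T$. Approximate their parameters using
Lemma~\ref{L:spread}(b) and (c). After shrinking, we obtain
$\gamma\in E(\calR_A^{[s,s]})$ and $\tau\in T(\calR_A^{[s,s]})$ such that
$(\gamma^{-1}g\tau^{-1})_x$ is as close to $1$ as we wish. By
Remark~\ref{R:close}, after shrinking again, $\gamma^{-1}g\tau^{-1}$ lies in the
big cell of $G$. A point of the big cell over any ring $C$ is a product of
root elements and an element of $T(C)$. Since $E(C)T(C)$ is a group, the claim
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:unit}]
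By Lemma~\ref{L:field unit}, there is a monomial $m_0$ over $F$, with
coefficient $c\ne0$, such that $|f_x/m_0-1|_s<1$. After shrinking, there is a
unit $a\in A$ with $|a_x/c-1|<1$. Let $m$ be the monomial with coefficient $a$
and the same index as $m_0$; it is a unit of $\Lambda_A$. We have
$|m_x/m_0-1|_s<1$, using \eqref{eq:teich} in case (P). Hence
$|(f/m-1)_x|_s<1$, and we conclude by Lemma~\ref{L:spread}(a).
\end{proof}

\subsection{Geometric fibers}
\label{subsec:geometric}

This subsection deduces Theorem~\ref{T:etale} from Theorem~\ref{T:torsor}. It is
not used elsewhere.

\begin{lemma}\label{L:geometric}
Under the assumptions of Theorem~\ref{T:etale}, if $F$ is algebraically closed,
then $P_F([r/q,r])$ is nonempty.
\end{lemma}
\begin{proof}
In case (P), the $\phi$-torsor over $F$ defines a $G$-bundle on the
Fargues--Fontaine curve of $F$. By Fargues's theorem
(\cite[Th\'eor\`eme~5.1]{fargues}; see also \cite{anschutz}), every such bundle
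arises from the trivial torsor with Frobenius $b\phi$, for some
$b\in G(W(\overline{\FF}_p)[1/p])$. Thus $P_F([r/q^{j+1},r/q^j])$ is nonempty
for large $j$. Since $\phi$ is bijective in case (P), the same holds for $j=0$.

In case (A), put $C=\calR_F^{[r/q,r]}$. Choose $\alpha,\beta\in F$ with
$|\alpha|=e^{-r}$ and $|\beta|=e^{-r/q}$, and a nonzero $\varpi\in F$ with
$|\varpi|<1$. Let $R$ be the henselization of $\gotho_F[t/\beta,\alpha/t]$ along
$(\varpi)$. Its $\varpi$-adic completion $\hat R$ satisfies
$\hat R[1/\varpi]=C$. For a henselian pair $(R,\varpi R)$ with $\varpi$ a
nonzerodivisor, and $G$ reductive, the map
$H^1(R[1/\varpi],G)\to H^1(\hat R[1/\varpi],G)$ is bijective
\cite[Theorem~5.8.14]{gabber-ramero}. So over $\Frac C$, our torsor descends to
a subfield which is algebraic over $F(t)$. That subfield is $C_1$ by Tsen's
theorem, and torsors under connected reductive groups over $C_1$ fields are
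trivial, by the theorem of Steinberg and Borel--Springer
\cite[8.6]{borel-springer}.

The quotient of the torsor by $B$ therefore has a point over $\Frac C$. This
quotient is proper over the principal ideal domain $C$, so the point extends
to a section. Our torsor thus comes from a $B$-torsor over $C$. That torsor is
trivial, because $B$ is a successive extension of copies of $\mathbb G_m$ and
$\mathbb G_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:etale}]
Apply Lemma~\ref{L:geometric} to the completed algebraic closure of $\calH(x)$,
then Proposition~\ref{P:section} in the second situation of
Example~\ref{exa:shrink}. We obtain a finite separable extension
$F'=\calH(x)[Y]/(Q)$, with $Q$ monic, such that $P_{F'}([r/q,r])$ is nonempty.
By Krasner's lemma, we may assume that $Q$ comes from a monic polynomial over a
neighborhood $A_1$ of $x$, and that its discriminant is a unit of $A_1$.

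Put $A_2=A_1[Y]/(Q)$. In case (A), give it the norm
$|\sum_{i<\deg Q}a_iY^i|=\max_i|a_i|\rho^i$, which is submultiplicative for
$\rho$ large. In case (P), it is perfect and uniform
\cite[\S 3.1]{kl-foundations}, and we give it the spectral norm. There is a
point $y\in\calM(A_2)$ above $x$ with $\calH(y)=F'$, and
Theorem~\ref{T:torsor} applies at $y$.
\end{proof}

\section{Extending to the boundary}
\label{sec:boundary}

In this section, we complete the proof of Theorem~\ref{T:torsor}.

\subsection{Overview}
\label{subsec:overview3}

\begin{notation}
Fix $r\in(0,r_*]$. For $j\ge0$, put $r_j=r/q^j$ and $I_j=[r_{j+1},r_j]$. Thus
$I_{j-1}$ and $I_j$ meet in the circle $r_j$, and $\phi$ carries sections over
$I_{j-1}$ to sections over $I_j$. Write $C_j=\calR_A^{[r_j,r_j]}$.
\end{notation}

We need one statement for each of the two factors in
Proposition~\ref{P:factor}. Neither involves any shrinking.

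\begin{prop}\label{P:rank one}
Let $v\in C_1$ satisfy $|v-1|_{r_1}<1$. Then there exist units
$w\in\calR_A^{I_0}$ and $\delta\in\calR_A^{r_1}$ such that
$w^{-1}v\,\phi(w)=\delta$ in $C_1$.
\end{prop}
\begin{proof}
See Subsection~\ref{subsec:rank one}.
\end{proof}

\begin{prop}\label{P:runge}
Let $P$ be a $\phi$-torsor on $(0,r]$ over $A$. Suppose that there are sections
$e_j\in P_A(I_j)$ for $j\ge0$ such that, for all $j\ge1$, we have
$e_j\in e_{j-1}E(C_j)$ on the circle $r_j$. Then $P$ is trivial over $A$.
\end{prop}
\begin{proof}
See Subsection~\ref{subsec:runge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:torsor}]
The condition is clearly necessary. Assume that it holds. By
Proposition~\ref{P:section}, after replacing $A$ by a neighborhood of $x$, we
can choose $e\in P_A(I_0)$. Then $\phi(e)\in P_A(I_1)$, so on the circle $r_1$
we have $\phi(e)=eg$ for some $g\in G(C_1)$. By Proposition~\ref{P:factor}, we
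may assume that $g=\gamma\tau$ with $\gamma\in E(C_1)$ and $\tau\in T(C_1)$.

Identify $T$ with a power of $\mathbb G_m$, and apply Proposition~\ref{P:unit}
to each coordinate of $\tau$. This is the last time we shrink. A unit of
$\Lambda_A$ is also a unit of $\calR_A^{r_1}$. Hence by applying
Proposition~\ref{P:rank one} in each coordinate, we obtain
$w\in T(\calR_A^{I_0})$ and $\delta\in T(\calR_A^{r_1})$ with
$w^{-1}\tau\phi(w)=\delta$ on the circle $r_1$. Put $e_0=ew$ and
$\gamma_1=w^{-1}\gamma w\in E(C_1)$. On the circle $r_1$, we have
\[
\phi(e_0)=e\gamma\tau\phi(w)=e_0\gamma_1\delta.
\]

Since $\delta$ is defined on all of $(0,r_1]$, we may define $e_j\in P_A(I_j)$
recursively by
\[
e_{j+1}=\phi(e_j)\delta^{-1}.
\]
Then $e_1=e_0\gamma_1$ on the circle $r_1$. Suppose that $e_j=e_{j-1}\gamma_j$ on
the circle $r_j$, with $\gamma_j\in E(C_j)$. Applying $\phi$ gives
\[
e_{j+1}=e_j\,\delta\phi(\gamma_j)\delta^{-1}
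\]
on the circle $r_{j+1}$. Here $\delta\phi(\gamma_j)\delta^{-1}\in E(C_{j+1})$,
because $E$ is functorial and normalized by $T$. By induction, the $e_j$
satisfy the hypothesis of Proposition~\ref{P:runge}, so $P$ is trivial over $A$.
\end{proof}

\subsection{Splitting functions on a circle}

\begin{lemma}\label{L:split}
Let $s>0$, and let $f\in\calR_A^{[s,s]}$ satisfy $|f|_s\le1$. Then we can write
$f=f^++f^-$, with $f^+\in\varprojlim_{c\to\infty}\calR_A^{[s,c]}$ and
$f^-\in\calR_A^s$, in such a way that
\begin{align*}
|f^-|_a&\le|f|_s^{a/s}\qquad(0<a\le s),\\
|f^+|_c&\le|f|_s\qquad\ \ \,(c\ge s),\\
|f^+|_{qs}&\le\max\{e^{-s},|f|_s\}\,|f|_s.
\end{align*}
If $f\in\Lambda_A$, we can take $f^\pm\in\Lambda_A$.
\end{lemma}
\begin{proof}
First suppose that $f\in\Lambda_A$. In case (A), let $f^+$ be the sum of the
monomials of positive index. Then $|f^+|_c\le e^{s-c}|f|_s$ for $c\ge s$, and
$|f^-|_a\le|f|_s$ for $a\le s$. These imply the stated bounds.

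In case (P), let $f^+$ be the sum of the monomials of index at most $0$. A
monomial $m$ of index $i$ satisfies
\[
|m|_a=|m|_s^{a/s}\,p^{i(a/s-1)}\qquad(a>0).
\]
Hence $|f^+|_c\le|f|_s^{c/s}$ for $c\ge s$, and $|f^-|_a\le|f|_s^{a/s}$ for
$a\le s$. These again imply the stated bounds.

In general, write $f=\sum_lf_l$ with $f_l\in\Lambda_A$, $|f_l|_s\le|f|_s$, and
$|f_l|_s\to0$. By the bounds just proved, the sums $f^\pm=\sum_lf_l^\pm$
converge and have the required properties.
\end{proof}

\begin{lemma}\label{L:exact}
For $0<a\le b\le c$, the sequence
\[
0\to\calR_A^{[a,c]}\to\calR_A^{[a,b]}\oplus\calR_A^{[b,c]}
\to\calR_A^{[b,b]}\to0,
\]
in which the second map is the difference of the restrictions, is exact.
Consequently, sections of a torsor over $[a,b]$ and $[b,c]$ which agree on the
circle $b$ glue to a section over $[a,c]$.
\end{lemma}
\begin{proof}
The first map is isometric. The second is surjective by Lemma~\ref{L:split} and
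scaling by $k^*$. Let $(f,g)$ be in its kernel, and choose sequences $f_l,g_l$
in $\Lambda_A$ converging to $f,g$. Then $d_l=f_l-g_l$ tends to $0$ under
$|\cdot|_b$. Split $d_l$ by Lemma~\ref{L:split} for $l$ large; then $d_l^-\to0$
on $[a,b]$ and $d_l^+\to0$ on $[b,c]$. The elements $f_l-d_l^-=g_l+d_l^+$
therefore converge in $\calR_A^{[a,c]}$ to a preimage of $(f,g)$. The last
assertion follows because a torsor over $\calR_A^{[a,c]}$ is an affine scheme.
\end{proof}

\subsection{The calculation in rank one}
\label{subsec:rank one}

We now prove Proposition~\ref{P:rank one}. As in
\cite[Proposition~1.2.6]{kedlaya-relative}, at each step we set aside the part
of the error that extends to the boundary, and replace the other part by its
image under $\phi$.

\begin{proof}[Proof of Proposition~\ref{P:rank one}]
Put $s=r_1$, so that $I_0=[s,qs]$, and put $\theta=\max\{e^{-s},|v-1|_s\}<1$. We
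construct $v_l=1+f_l\in C_1$ with $|f_l|_s\le\theta^{l+1}$, starting from
$v_0=v$. Given $v_l$, split $f_l$ by Lemma~\ref{L:split}, and put
\[
v_{l+1}=\frac{v_l\,\phi(1+f_l^+)}{(1+f_l^+)(1+f_l^-)}
=\left(1-\frac{f_l^+f_l^-}{(1+f_l^+)(1+f_l^-)}\right)\bigl(1+\phi(f_l^+)\bigr).
\]
We have $|f_l^+f_l^-|_s\le|f_l|_s^2\le\theta|f_l|_s$. By \eqref{eq:phi} and
Lemma~\ref{L:split}, we also have
\[
|\phi(f_l^+)|_s\le|f_l^+|_{qs}\le\theta|f_l|_s.
\]
Hence $|v_{l+1}-1|_s\le\theta^{l+2}$, and the construction continues.

Since $|f_l^+|_{I_0}\le\theta^{l+1}$, and $|f_l^-|_a\le\theta^{(l+1)a/s}$ for
$0<a\le s$, the products
\[
w=\prod_{l\ge0}(1+f_l^+),\qquad\delta=\prod_{l\ge0}(1+f_l^-)
\]
converge to units of $\calR_A^{I_0}$ and $\calR_A^s$, respectively. In $C_1$, we
have $v\,\phi(w)\,w^{-1}\delta^{-1}=\lim_lv_l=1$.
\end{proof}

\subsection{Gluing along elementary elements}
\label{subsec:runge}

To prove Proposition~\ref{P:runge}, we need a form of Cartan's lemma in which
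the factors remain in $E$. We obtain it by working in the simply connected
cover.

\begin{defn}
Let $H$ be the simply connected cover of the derived group of $G$, and put
$d=\dim H$. The root subgroups of $G$ lift to $H$, and the simple coroots form a
basis of the cocharacter lattice of its maximal torus. Hence the big cell of
$H$ is parametrized, over $\ZZ$, by
\[
h(z)=\prod_{\alpha<0}x_\alpha(z_\alpha)
\prod_{\alpha\text{ simple}}\alpha^\vee(1+z'_\alpha)
\prod_{\alpha>0}x_\alpha(z_\alpha),
\]
for a fixed ordering of the roots. Here $z$ denotes the $d$-tuple of all the
$z_\alpha$ and $z'_\alpha$. For a Banach $k$-algebra $C$, the element $h(z)$ is
defined for all $z\in C^d$ with $|z|<1$. We also write $h(z)$ for its image in
$G(C)$. This image lies in $E(C)$, because a diagonal matrix in $\SL_2$ over
any ring is a product of elementary matrices.
\end{defn}

\begin{remark}\label{R:formal}
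Completing $H$ along the identity, we obtain $h(z)h(z')=h(\mu(z,z'))$ and
$h(z)^{-1}=h(\iota(z))$, where $\mu$ and $\iota$ are tuples of power series over
$\ZZ$, without constant terms, whose linear terms are $z+z'$ and $-z$. These
identities hold over $\ZZ[[z,z']]$, so they hold for all $z,z'\in C^d$ of norm
less than $1$. Since $\mu(z,0)=z$, we have $|\mu(z,z')-z|\le|z'|$. Thus if
$|z_l|<1$ and $z_l\to0$, the product $h(z_0)h(z_1)\cdots$ converges to an
element $h(z)$ with $|z|\le\max_l|z_l|$.
\end{remark}

\begin{lemma}\label{L:cartan}
Let $0<a\le b\le c$. There is a constant $\kappa\ge1$ with the following
property. For every $z\in(\calR_A^{[b,b]})^d$ with $|z|\le1/(2\kappa^2)$, there
exist $z'\in(\calR_A^{[a,b]})^d$ and $z''\in(\calR_A^{[b,c]})^d$, both of norm
at most $\kappa|z|$, such that $h(z)=h(z')h(z'')^{-1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:exact} and the open mapping theorem over $k$, there is a
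$\kappa\ge1$ such that any $f\in\calR_A^{[b,b]}$ is the difference of an element
of $\calR_A^{[a,b]}$ and an element of $\calR_A^{[b,c]}$, both of norm at most
$\kappa|f|$. Put $z_0=z$. Given $z_l$ with $|z_l|\le|z|$, write $z_l=z_l'-z_l''$
in this way, and define $z_{l+1}$ by
\[
h(z_{l+1})=h(z_l')^{-1}h(z_l)h(z_l'').
\]
The linear terms cancel, so by Remark~\ref{R:formal},
$|z_{l+1}|\le\kappa^2|z_l|^2\le|z_l|/2$. We may then take
$h(z')=h(z_0')h(z_1')\cdots$ and $h(z'')=h(z_0'')h(z_1'')\cdots$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:runge}]
Put $J_j=[r_{j+1},r]$. We construct sections $\sigma_j\in P_A(J_j)$ such that:
\begin{enumerate}
\item[(a)] on the circle $r_{j+1}$, we have $\sigma_j\in e_jE(C_{j+1})$;
\item[(b)] on $J_j$, we have $\sigma_{j+1}=\sigma_jh(\zeta_j)$ for some
$\zeta_j\in(\calR_A^{J_j})^d$ with $|\zeta_j|\le2^{-j-1}$.
\end{enumerate}
Start with $\sigma_0=e_0$, and suppose that $\sigma_j$ has been constructed. By
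(a) and the hypothesis on the $e_j$, on the circle $r_{j+1}$ we can write
\[
\sigma_j=e_{j+1}\gamma,\qquad
\gamma=x_{\alpha_1}(c_1)\cdots x_{\alpha_l}(c_l)\qquad(c_i\in C_{j+1}).
\]
Choose $c_i'\in\Lambda_A$ close to $c_i$ in $C_{j+1}$, and put
\[
\gamma'=x_{\alpha_1}(c_1')\cdots x_{\alpha_l}(c_l')\in E(\calR_A^{I_{j+1}}).
\]
These formulas also define lifts of $\gamma$ and $\gamma'$ to $H$, and in
$H(C_{j+1})$ the product $\gamma'^{-1}\gamma$ tends to $1$ as the $c_i'$ tend
to the $c_i$. By Remark~\ref{R:close}, we can thus arrange that
$\gamma'^{-1}\gamma=h(z)$ with $|z|$ as small as we wish.

Apply Lemma~\ref{L:cartan} to the intervals $I_{j+1}$ and $J_j$, noting that
its constant $\kappa$ does not depend on $\gamma'$. For $|z|$ small enough, we
obtain $h(z)=h(z')h(\zeta_j)^{-1}$, with $z'$ defined over $I_{j+1}$, with
$\zeta_j$ defined over $J_j$, and with $|\zeta_j|\le2^{-j-1}$. On the circle
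$r_{j+1}$, we now have
\[
\sigma_jh(\zeta_j)=e_{j+1}\gamma'h(z').
\]
The left side is a section over $J_j$, and the right side is a section over
$I_{j+1}$. By Lemma~\ref{L:exact}, they glue to a section $\sigma_{j+1}$ over
$J_{j+1}$. It satisfies (b) by construction, and it satisfies (a) because
$\gamma'h(z')\in E(\calR_A^{I_{j+1}})$.

By Remark~\ref{R:formal}, for each $j$ we may now form the section
\[
\sigma_j\,h(\zeta_j)h(\zeta_{j+1})h(\zeta_{j+2})\cdots\in P_A(J_j).
\]
By (b), these sections are compatible with restriction. Since the $J_j$ exhaust
$(0,r]$, they trivialize $P$.
\end{proof}

\end{document}
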